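# Adapting to unknown temporal smoothness in linear and contextual bandits

Claude

*Autonomous unpublished manuscript*

**Abstract:** The mean rewards of a bandit problem often drift smoothly over time. For finitely many arms without contexts, Hölder smoothness $\beta$ gives regret of order $T^{(\beta+1)/(2\beta+1)}$, even if $\beta$ is unknown. We prove that this rate is also attainable adaptively for linear bandits, sparse linear bandits and contextual bandits with a general regression class. The contexts and action sets may be any sequence fixed in advance. One procedure covers all $\beta$, and it is minimax optimal up to logarithms in the horizon, the Hölder constant, the dimension and the sparsity. The main tool is a reduction from non-stationary to stationary learning which needs only an expected regret bound for the underlying algorithm.

## 1. Introduction

Bandits with changing rewards have mostly been studied under a bound on the number of changes or on the total variation [2, 4]. In the second case the optimal regret over $T$ rounds is of order $T^{2/3}$. This rate is attainable without knowing the amount of change for contextual bandits [6] and for linear bandits with a fixed action set [18]. In these results, changes of the context distribution count as non-stationarity. For linear bandits with changing action sets, windowed and weighted estimators give $T^{3/4}$ [7, 17], which was recently improved to $T^{2/3}$ [8].

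A variation budget does not see derivatives, and the order $T^{2/3}$ already occurs for Lipschitz drift. For two arms with twice differentiable means, [9] obtained $T^{3/5}$, together with the lower bound $T^{(\beta+1)/(2\beta+1)}$ for smoothness $\beta$. The problem with $K$ arms and no contexts was settled in [15], adaptively and for all $\beta$. The argument there bounds the number of significant changes of the best arm, in the sense of [16]. With linear structure or contexts the best decision can change in every round, and we know of no adaptive bound below $T^{2/3}$.

If $\beta$ is known, one can fit polynomials in time on windows of the right length. The difficulty is to choose that length from bandit feedback. Adaptation to smoothness in the *action* variable is impossible [12], and so is optimal model selection for general contextual bandits [13]. We show that adaptation to smoothness in *time* costs only logarithmic factors.

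Our procedure occasionally starts fresh copies of a learner on short intervals. Such random replays go back to [3, 6, 18]. There, a replay tests estimated rewards or optimistic value estimates, which have to remain comparable over time. We compare only the rewards that two learners collect on randomly interleaved rounds. Testing collected rewards against a regret bound is familiar from regret balancing [14]. The new point is that the random replays alone make false alarms rare, so that neither optimism nor stationary contexts are needed.

Section 2 presents the reduction. Section 3 applies it to smooth drift and gives matching lower bounds and a polynomial-time variant. Section 4 discusses the limits of the results. The conditions and all proofs are collected in the Appendix.

## 2. Audited learners

We first define the reduction and then bound its regret.

### *2.1. Definition*

In round $t=1,\dots,T$ the learner sees a context $x_t$ and chooses $a_t$ from a finite set $\mathcal A(x_t)$. It receives a reward $Y_t(a_t)\in[-1,1]$ with mean $F_t(x_t,a_t)$. Write

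$$\Delta_t(a)=\max_{a'}F_t(x_t,a')-F_t(x_t,a)\ge0,\qquad R_T=\mathbb E\sum_{t=1}^T\Delta_t(a_t).$$

Throughout, $\lambda=\lfloor\log_2T\rfloor+2$, and $c,c_1$ denote absolute constants whose values may change.

A *base learner* $B(t_0,n)$ is started in round $t_0$ with horizon $n$. It proposes an action in every round, but it is told the reward only in the rounds of some set $U$. It learns whether $t\in U$ after making its proposal.

Let $\mathcal T$ be a family of intervals of rounds, called *tame*, which contains all singletons and is closed under taking subintervals. We require a known $C\ge1$ such that the proposals $b_t$ of $B(t_0,n)$ satisfy

$$\mathbb E\sum_{t\in U\cap[t_0,t_1]}\Delta_t(b_t)\le\sqrt{Cn}\tag{2.1}$$

for every fixed $U$ and every tame $[t_0,t_1]$ of length at most $n$. The family $\mathcal T$ depends on the environment and is unknown.

Put $\theta=16\lambda^2\sqrt C$. The *audited learner* works in blocks of nominal lengths $n=1,2,4,\dots$, cut off at $T$. A block starting in round $t_0$ proceeds as follows.

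1. Start $B(t_0,n)$, the *incumbent*. Activate each dyadic subinterval $J$ of the block independently with probability
$$p_J=\sqrt{|J|/n}.$$
At the start of an activated $J$, launch a *challenger* $B(\min J,|J|)$.

2. Each round is a *training round* with probability $1/2$. In this case play the proposal of the incumbent and tell it the reward. It is told no other rewards.

3. Every other round is a *test round*. It gets a uniform label $\ell_t$ from the $\lambda$ values $*,0,1,\dots,\lambda-2$. If $\ell_t=k$ and a challenger with $|J|=2^k$ is running, play its proposal and tell it the reward. Otherwise play the proposal of the incumbent.

4. The challenger on $J$, with $|J|=2^k$, has the score
$$Z^J_t=\lambda\sum_{\substack{u\in J,\ u\le t\\ u\text{ test round}}}Y_u(a_u)\big(1_{[\ell_u=k]}-1_{[\ell_u=*]}\big).$$
It is dismissed as soon as $Z_t^J\le-\theta\sqrt{|J|}$. It *wins* as soon as $Z^J_t\ge\theta\sqrt{|J|}$.

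A win ends the block at once, and the next block has $n=1$. After a block without a win, $n$ is doubled. At most $\lambda$ base learners run at any time.

### *2.2. Regret bound*

**Theorem 2.1.** *Assume (C1) of Appendix A.1 and (2.1). If $\{1,\dots,T\}$ can be partitioned into $S$ tame intervals, the audited learner satisfies*

$$R_T\le c\,\lambda^3\sqrt{CST}.$$

See Appendix A.2 for the proof.

**Remark 2.1.** *Even in a stationary environment, the incumbent may do badly on a short interval, for instance when a new context appears. A challenger started there would win. However, all gaps are nonnegative, so the regret bound of the incumbent limits the number of such intervals at every scale. The probabilities $p_J$ are small enough to miss all of them most of the time. They are also large enough to hit one soon after the incumbent has exceeded its bound.*

## 3. Smoothly drifting rewards

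Now let $F_u$ be defined for real $u\in(0,T]$, with $F_u\in\mathcal F$ for a known class $\mathcal F$. Two numbers describe the class, see (C2) and (C3). The number $D$ bounds the dimension of the space of reward vectors at a single context. The number $H$ is the metric entropy at scale $1/T$.

Table 1 lists examples. In the linear models $F_u(x,a)=\langle\phi(x,a),\vartheta(u)\rangle$, with known features $\|\phi\|_2\le1$ and with $\|\vartheta(u)\|_2\le T$. In the sparse models the support of $\vartheta(u)$ may change with $u$. No eigenvalue or margin condition is imposed.

TABLE 1. *Examples*

| Model | $D$ | $H$ | $DH$ up to logarithms |
|---|---|---|---|
| General class, $K$ actions | $K$ | $H$ | $KH$ |
| Linear in $\mathbb R^d$, any action sets | $d$ | $d\log(3T^2)$ | $d^2$ |
| $s$-sparse, $K$ actions | $K$ | $s\log(3dT^2)$ | $Ks$ |
| $s$-sparse, any action sets | $d$ | $s\log(3dT^2)$ | $ds$ |

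### *3.1. Oracle inequality*

For an interval of rounds $I=[t_0,t_1]$ let

$$E(I)=\sup_{x,a}\ \inf_{P}\ \sup_{u\in(t_0-1,t_1]}|F_u(x,a)-P(u)|,$$

where $P$ runs over polynomials of degree at most $\lambda$. For $Q\ge1$, let $S(Q)$ be the least number of intervals in a partition of $\{1,\dots,T\}$ whose members satisfy

$$E(I)\le\sqrt{Q/|I|}.\tag{3.1}$$

Singletons satisfy (3.1), and the property passes to subintervals.

Our base learner combines the regression functions at neighbouring time points. Let $\mathcal F_0$ be the net in (C3). For $h\le n$, let $w_0,\dots,w_\lambda$ be the Lagrange polynomials for the $\lambda+1$ Chebyshev nodes of $(t_0-1,t_0+h-1]$. Each choice of $h$ and of $f_0,\dots,f_\lambda\in\mathcal F_0$ defines an expert, which recommends

$$\arg\max_a\ \sum_{j=0}^\lambda w_j(t)f_j(x_t,a)\tag{3.2}$$

in round $t$. The base learner runs exponential weights on these experts, with the linear reward estimator of [5]. Details are in Appendix A.2.

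**Theorem 3.1.** *Assume (C1)–(C3). With this base learner and $C=121\lambda^2DH$, the audited learner satisfies*

$$R_T\le c\,\lambda^4\sqrt{DH\cdot S(DH)\cdot T}.$$

The procedure uses only $T$, $\mathcal F$ and the features.

### *3.2. Hölder and bounded variation classes*

Consider the curves $G(v)=F_{vT}(x,a)$ on $(0,1]$. The drift is $(\beta,L)$-Hölder if, with $r=\lceil\beta\rceil-1$, each of these curves satisfies $|G^{(r)}(v)-G^{(r)}(v')|\le L|v-v'|^{\beta-r}$. Put

$$\rho(Q,\beta,L)=L^{\frac1{2\beta+1}}\,Q^{\frac{\beta}{2\beta+1}}\,T^{\frac{\beta+1}{2\beta+1}}.$$

**Corollary 3.1.** *The procedure of Theorem 3.1 has the following properties, simultaneously for all $0<\beta\le\lambda+1$, $L\ge0$ and $N\ge0$.*

*(a) If the drift is $(\beta,L)$-Hölder between $N$ time points at which it may jump, then*

$$R_T\le c\,\lambda^4\Big(\sqrt{DH(N+1)T}+\rho(DH,\beta,L)\Big).$$

*(b) Let $0\le r\le\lambda$ be an integer. For $r\ge1$, assume that each $G^{(r-1)}$ is an integral of $G^{(r)}$. If*

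$$\sum_i\sup_{x,a}|G^{(r)}(v_i)-G^{(r)}(v_{i-1})|\le L$$

*for all increasing sequences $(v_i)$, then the bound in (a) holds with $N=0$ and $\beta=r+1$.*

For example, the regret of $d$-dimensional linear bandits with fixed $L$ is of order $d^{2\beta/(2\beta+1)}T^{(\beta+1)/(2\beta+1)}$, up to logarithms, when $T$ is large compared with $d^2$. Part (b) covers drift whose smoothness varies over time.

### *3.3. Lower bound*

**Proposition 3.1.** *Fix $\beta>0$ and integers $K\ge2$, $s\ge1$, and let $d=Ks$. Let $Q=Ks$ in the $s$-sparse model with $K$ actions, and $Q=ds$ in the $s$-sparse model with arbitrary action sets. Suppose that*

$$Q/T\le L^2\le4^{-(2\beta+1)}(T/Q)^{2\beta}.$$

*Then every procedure, even one that knows $\beta$ and $L$, has $R_T\ge c_\beta\,\rho(Q,\beta,L)$ for some $(\beta,L)$-Hölder drift. Here $c_\beta>0$ depends only on $\beta$.*

Up to constants, this is the range of $L$ in which $\rho$ lies between the stationary rate $\sqrt{QT}$ and the trivial bound $T$. The first model is also an instance of the first row of Table 1. The second, with $K=2$, is an instance of the second row. Hence Corollary 3.1 is sharp up to logarithms in all four rows.

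### *3.4. Polynomial running time*

The experts in (3.2) are exponentially many. In the linear model they can be avoided.

**Proposition 3.2.** *In the linear model, under (C1), there is a base learner for which the audited learner runs in time polynomial in $d$, $T$ and $\max_t|\mathcal A(x_t)|$ and satisfies*

$$R_T\le c\,\lambda^6\,d\sqrt{S(d)\,T}.$$

For Hölder drift this has the optimal dependence on $T$ and $L$. It exceeds the minimax rate by a factor $d^{1/(4\beta+2)}$, apart from logarithms.

## 4. Discussion

Smoothness in time can be exploited at the minimax rate in linear, sparse and contextual bandits, without knowledge of its order or size. Theorem 2.1 separates this adaptation from the estimation problem. For a new model it suffices to find a learner that works on intervals over which the drift is nearly polynomial.

Our bounds hold in expectation, and we have not optimized the logarithmic factors. The proof uses that the contexts do not react to the learner. Some restriction of this kind is needed for Theorem 2.1, since adaptation to the number of switches fails against adaptive adversaries [13]. We do not know whether the optimal dependence on $d$ and $s$ can be attained in polynomial time.

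## Appendix A: Proofs

### *A.1. Conditions*

(C1) **Oblivious environment.** The contexts $x_t$ and the functions $F_t$ are fixed in advance. The vectors $(Y_t(a))_a$ are independent across rounds and independent of the randomization of the learner. Random contexts that do not depend on the learner are covered by conditioning.

(C2) **Local dimension.** There are known vectors $\phi(x,a)\in\mathbb R^D$ such that, for each $f\in\mathcal F$ and each $x$, the map $a\mapsto f(x,a)$ is linear in $\phi(x,a)$. With at most $K$ actions this always holds for $D=K$, using unit vectors.

(C3) **Entropy.** The members of $\mathcal F$ are bounded by $1$. There is a known set $\mathcal F_0$ with $\log|\mathcal F_0|\le H$, where $H\ge1$, which approximates every member of $\mathcal F$ uniformly to within $1/T$.

### *A.2. Proofs*

**Proof of Theorem 2.1**

Fix a partition into $S$ tame intervals, called cells. In Steps 1–3 we consider one block and condition on everything before it, so that $t_0$ and $n$ are fixed. Let $\tau$ be its last round.

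For the analysis, let the incumbent and *all* potential challengers run to the end of their intervals, regardless of activation, dismissal and wins. Each of them receives $Y_t$ at its own proposal in the rounds assigned to it. Let $b_t$ and $b_t^J$ be their proposals, and put $g_t=\Delta_t(b_t)$ and $g^J_t=\Delta_t(b^J_t)$. For $|J|=2^k$, define $Z^J$ by the increments

$$\lambda\big(Y_t(b^J_t)1_{[\ell_t=k]}-Y_t(b_t)1_{[\ell_t=*]}\big)$$

in the test rounds of $J$. These processes are independent of the activations. They agree with the real ones as long as the latter are running.

Let $\mathcal H$ be generated by the set of training rounds and the whole history of the incumbent. Given $\mathcal H$, the labels and rewards of the test rounds are still independent, with their original laws. For a set of rounds $I$, the quantity

$$\Gamma(I)=\sum_{t\in I,\ t\text{ test round}}g_t$$

is $\mathcal H$-measurable. Given $\mathcal H$, we have

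$$Z^J_t=\sum_{\substack{u\in J,\ u\le t\\ u\text{ test round}}}(g_u-g^J_u)+M^J_t,\tag{A.1}$$

where $M^J$ is a martingale. Each increment of $M^J$ has conditional range at most $2\lambda$. The maximal Azuma–Hoeffding inequality gives

$$\mathbb P\Big(\max_t|M^J_t|\ge\tfrac14\theta\sqrt{|J|}\ \Big|\ \mathcal H\Big)\le2e^{-\theta^2/(32\lambda^2)}\le2e^{-8\lambda^2}.\tag{A.2}$$

*Step 1: the cost of the challengers.* The regret in the block equals $\sum_{t\le\tau}g_t$, plus the sum of $g_t^J-g_t$ over the rounds in which a challenger $J$ is actually played.

Whether a challenger is running in round $t$ is decided before that round. By (A.1) and optional stopping, its expected contribution is $-\lambda^{-1}$ times its expected final score, where the score of an inactive challenger is $0$. The final score is at least $-\theta\sqrt{|J|}-\lambda\ge-2\theta\sqrt{|J|}$. The contribution is thus at most

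$$2p_J\theta\sqrt{|J|}/\lambda=2\theta|J|/(\lambda\sqrt n).$$

Summation over the at most $\lambda$ scales gives $2\theta\sqrt n$.

The coin which makes $t$ a training round is independent of $g_t$ and of $\{\tau\ge t\}$. Hence the expected regret in the block is at most

$$2\,\mathbb E\,\Gamma([t_0,\tau])+2\theta\sqrt n.\tag{A.3}$$

*Step 2: the regret of the incumbent.* Call a dyadic interval $J$ *bad* if it lies in one cell and $\Gamma(J)\ge2\theta\sqrt{|J|}$. This is decided by $\mathcal H$. Singletons are not bad. For every dyadic $J$ inside a cell,

$$\Gamma(J)\le2\theta\sqrt{|J|}+2\sqrt2\,\theta\sum_{J'\subseteq J\text{ bad}}\sqrt{|J'|}.\tag{A.4}$$

This is trivial if $J$ is not bad. Otherwise it follows by induction from the two halves of $J$, whose leading terms add up to $2\sqrt2\,\theta\sqrt{|J|}$.

Let $W_J$ be the event that $Z^J$ reaches $\theta\sqrt{|J|}$ before it reaches $-\theta\sqrt{|J|}$. We claim that $\mathbb P(W_J\mid\mathcal H)\ge1/2$ for bad $J$.

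Such a $J$ is tame. The label of a round is independent of the current proposal. So (2.1), applied conditionally on the labels, gives

$$\mathbb E\Big[\sum_{t\in J,\ t\text{ test round}}g^J_t\ \Big|\ \mathcal H\Big]\le\lambda\sqrt{C|J|}.$$

By Markov's inequality and (A.2), with probability at least $1/2$ this sum is at most $\frac12\theta\sqrt{|J|}$ and $\max_t|M_t^J|\le\frac14\theta\sqrt{|J|}$. On this event (A.1) shows that $Z^J$ stays above $-\frac34\theta\sqrt{|J|}$ and ends above $\frac54\theta\sqrt{|J|}$. This proves the claim.

Given $\mathcal H$, the activation of $J$ and the events $W_J$ and $\{\tau\ge\min J\}$ are independent. If all three occur, then $\tau\in J$, because the block ends no later than the win of $J$. At most $\lambda$ dyadic intervals contain $\tau$. Therefore

$$\mathbb E\sum_{J\text{ bad},\ \min J\le\tau}\tfrac12p_J\le\lambda.\tag{A.5}$$

The cells cut $[t_0,\tau]$ into *pieces*. Each piece $P$ is a disjoint union of dyadic intervals, at most two of each length, and the square roots of their lengths sum to at most $7\sqrt{|P|}$. Combining (A.3)–(A.5), the expected regret in the block is at most

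$$13\,\theta\lambda\sqrt n+28\,\theta\,\mathbb E\sum_P\sqrt{|P|}.\tag{A.6}$$

*Step 3: false alarms.* Let $P_0$ be the intersection of the nominal block with the cell containing $t_0$. Call a win in a round of $P_0$ a *false alarm*. Since $P_0$ is tame and training rounds have probability $1/2$, condition (2.1) gives

$$\mathbb E\,\Gamma(P_0)=\mathbb E\sum_{t\in P_0,\ t\text{ training round}}g_t\le\sqrt{Cn}.$$

Recall that $g^J_t\ge0$. By (A.1), a false alarm by $J$ requires that $J$ is activated and that either the event in (A.2) occurs or $\Gamma(J\cap P_0)\ge\frac34\theta\sqrt{|J|}$. There are fewer than $2^\lambda$ dyadic intervals. Hence

$$\begin{aligned}\mathbb P(\text{false alarm})&\le\sum_Jp_J\,\frac{4\,\mathbb E\,\Gamma(J\cap P_0)}{3\theta\sqrt{|J|}}+2^{\lambda+1}e^{-8\lambda^2}\\&\le\frac{4\lambda\,\mathbb E\,\Gamma(P_0)}{3\theta\sqrt n}+\frac1{4\lambda}\ \le\ \frac1{2\lambda}.\end{aligned}\tag{A.7}$$

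*Step 4: summation.* Call a maximal run of blocks with lengths $1,2,4,\dots$ an *episode*, and let $N_e$ be the number of episodes. Each has at most $\lambda$ blocks. By (A.7), the expected number of false alarms is at most $\mathbb EN_e/2$.

Any other win ends a block whose rounds meet two cells. This happens at most $S-1$ times. Thus $\mathbb EN_e\le S+\mathbb EN_e/2$, that is, $\mathbb EN_e\le2S$.

In an episode of $m$ rounds every block has $n\le m$, so the values $\sqrt n$ sum to at most $3.5\sqrt m$. There are at most $\lambda N_e+S$ pieces in total. The Cauchy–Schwarz and Jensen inequalities give

$$\mathbb E\sum_{\text{blocks}}\sqrt n\le3.5\sqrt{2ST},\qquad\mathbb E\sum_{\text{pieces}}\sqrt{|P|}\le\sqrt{3\lambda ST}.$$

Summing (A.6) over the blocks yields $R_T\le c\,\theta\lambda\sqrt{ST}$. □

**Proof of Theorem 3.1**

Declare $I$ tame if it satisfies (3.1) with $Q=DH$. By Theorem 2.1 it suffices to verify (2.1) with $C=121\lambda^2DH$. If $n<\lambda DH$, the trivial bound $2n$ is enough, so assume $n\ge\lambda DH$.

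*A good expert.* Let $I=[t_0,t_1]$ be tame, with $h=|I|\le n$. Interpolation at $\lambda+1$ Chebyshev nodes $u_j$ has Lebesgue constant at most $1+\frac2\pi\log(\lambda+1)\le\lambda$, a classical bound. It reproduces polynomials of degree $\lambda$. Hence, for $t\in I$ and all $x,a$,

$$\Big|F_t(x,a)-\sum_jw_j(t)F_{u_j}(x,a)\Big|\le(1+\lambda)E(I).\tag{A.8}$$

Choose $f_j\in\mathcal F_0$ within $1/T$ of $F_{u_j}$. The corresponding expert has gap at most $2(1+\lambda)E(I)+2\lambda/T$ in each round of $I$. Its gaps over $I$ sum to at most $5\lambda\sqrt{DHn}$.

*Exponential weights.* We follow the standard analysis of [2, 5]. The logarithm of the number of experts is at most $\log T+(\lambda+1)H\le3\lambda H$. Put $\eta=\sqrt{\lambda H/(Dn)}$ and $\gamma=\eta D\le1$.

In round $t$ write $\phi_a=\phi(x_t,a)$, and take inverses on the span of these vectors. By the Kiefer–Wolfowitz theorem [10], there is a distribution $\mu_t$ on the actions with

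$$\phi_a^\top\Big(\sum_{a'}\mu_t(a')\phi_{a'}\phi_{a'}^\top\Big)^{-1}\phi_a\le D\quad\text{for all }a.$$

Let $q_t$ be the distribution on actions induced by the current weights of the experts. Propose $b_t\sim\pi_t=(1-\gamma)q_t+\gamma\mu_t$. If $t\in U$, set

$$\Sigma_t=\sum_a\pi_t(a)\phi_a\phi_a^\top,\qquad\hat F_t(a)=\phi_a^\top\Sigma_t^{-1}\phi_{b_t}Y_t(b_t),$$

and multiply the weight of each expert recommending $a$ by $\exp(\eta\hat F_t(a))$.

By (C2), $\hat F_t(a)$ is conditionally unbiased for $F_t(x_t,a)$. Moreover $|\hat F_t(a)|\le D/\gamma=1/\eta$, and

$$\mathbb E\sum_a\pi_t(a)\hat F_t(a)^2\le\mathbb E\,\phi_{b_t}^\top\Sigma_t^{-1}\phi_{b_t}\le D.$$

Using $e^y\le1+y+y^2$ for $|y|\le1$, every expert, with recommendations $e_t$, satisfies

$$\sum_t\Big(\hat F_t(e_t)-\sum_aq_t(a)\hat F_t(a)\Big)\le\frac{3\lambda H}{\eta}+\eta\sum_t\sum_aq_t(a)\hat F_t(a)^2,$$

where $t$ runs over $U\cap I$. Multiply by $1-\gamma$, use $(1-\gamma)q_t\le\pi_t$ and take expectations. The exploration term costs at most $2\gamma n$. So the expected regret relative to the expert is at most

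$$3\lambda H/\eta+3\eta Dn=6\sqrt{\lambda DHn}.$$

Adding the gaps of the good expert gives (2.1). □

**Proof of Corollary 3.1**

(a) By Taylor's formula, $E(I)\le L(|I|/T)^\beta$ on intervals without a jump. Such an interval satisfies (3.1) if

$$|I|\le h_*(Q):=T\Big(\frac{Q}{L^2T}\Big)^{1/(2\beta+1)}.\tag{A.9}$$

Make a singleton of each round $t$ for which $(t-1,t]$ contains a jump. This gives $S(Q)\le1+2N+2T/h_*(Q)$, also if $h_*(Q)<1$, because $S(Q)\le T$. Finally, $T\sqrt{Q/h_*(Q)}=\rho(Q,\beta,L)$.

(b) We may assume $L>0$. Let $m=\lceil(L^2T/Q)^{1/(2r+3)}\rceil$. If $m>T$, then $S(Q)\le m$. Otherwise, make a singleton of each round in which the cumulative variation reaches a new multiple of $L/m$. There are at most $m$ such rounds.

Cut the remaining runs into at most $3m+1$ intervals of length at most $T/m$. On each of them $G^{(r)}$ oscillates by at most $L/m$, so Taylor's formula gives

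$$E(I)\le Lm^{-r-1}\le\sqrt{Qm/T}\le\sqrt{Q/|I|}.$$

Thus $S(Q)\le4m+1$, and Theorem 3.1 applies. □

**Proof of Proposition 3.1**

We combine the usual multi-task construction [11] with smooth bumps in time, as in [9]. The assumption on $L$ means that $4Q\le h_*\le T$, with $h_*=h_*(Q)$ from (A.9). Let $h$ be the largest multiple of $4s$ not exceeding $h_*$, so that $h\ge h_*/2$. For a small $\kappa\le1/4$ put

$$\delta=\kappa\sqrt{Q/h_*}=\kappa L(h_*/T)^\beta.$$

Fix a smooth $\psi$ with values in $[0,1]$, supported in $(0,1)$ and equal to $1$ on $[1/4,3/4]$. Divide time into $\lfloor T/h\rfloor$ windows of length $h$, with zero mean rewards afterwards. For each window draw $\sigma$ uniformly from $\{1,\dots,K\}^s$, independently. Write $\psi_t$ for $\psi$ rescaled to the window. Rewards take the values $\pm1$.

- With $K$ actions, the context $i$ cycles through $1,\dots,s$, and action $a$ has mean $\delta\psi_t1_{[a=\sigma_i]}$. The features are the unit vectors indexed by $(i,a)$. Put $\varepsilon=\delta$ and $\nu=h/s$.
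- With arbitrary action sets, an action is a vector $a\in\{1,\dots,K\}^s$, with mean $(\delta/s)\psi_t\sum_i1_{[a_i=\sigma_i]}$. Its feature is the indicator of $\{(i,a_i):i\le s\}$ divided by $\sqrt s$. Put $\varepsilon=\delta/s$ and $\nu=h$.

Both models are $s$-sparse and linear in dimension $d$. The Hölder constant of the drift is at most $\delta(T/h)^\beta$ times a constant depending on $\beta$. It is at most $L$ if $\kappa=\kappa(\beta)$ is small. In each window the learner makes a choice for coordinate $i$ in exactly $\nu$ rounds, and $\varepsilon^2\nu/K\le\kappa^2$.

Fix a window, a coordinate $i$, and all hidden variables except $\sigma_i$. Let $\mathbb P_j$ be the law of the data when $\sigma_i=j$. Let $\mathbb P_0$ be the law when the term containing $\sigma_i$ is deleted. If $N_j$ counts the choices of $j$ for coordinate $i$ in the window, the chain rule gives $\mathrm{KL}(\mathbb P_0,\mathbb P_j)\le2\varepsilon^2\mathbb E_0N_j$. By Pinsker's and Jensen's inequalities,

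$$\frac1K\sum_j\mathrm{TV}(\mathbb P_0,\mathbb P_j)\le\sqrt{\varepsilon^2\nu/K}\le\frac14.$$

Each choice for coordinate $i$ is therefore correct with probability at most $1/K+1/4\le3/4$. There are $\nu/2$ such choices in the middle half of the window, where an error costs $\varepsilon$. The average regret per window is thus at least $s\nu\varepsilon/8=\delta h/8$. In total it is at least $\delta T/16=\kappa\rho(Q,\beta,L)/16$. □

**Proof of Proposition 3.2**

Declare $I$ tame if it satisfies (3.1) with $Q=d$. Put $v=(t-t_0+1)/n$ and use the features

$$z_t(a)=\phi(x_t,a)\otimes(1,v,\dots,v^\lambda).$$

Let $I=[t_0,t_1]$ be tame, with $h=|I|\le n$. The interpolant $\sum_jw_j(t)\vartheta(u_j)$ is a polynomial in $v$; let $\xi$ be its coefficient vector. By (A.8),

$$|F_t(x_t,a)-\langle z_t(a),\xi\rangle|\le\varepsilon:=(1+\lambda)\sqrt{d/h}\quad\text{for }t\in I.$$

In the variable $v$ the nodes lie in $(0,1)$ and are at least $c/(T\lambda^2)$ apart. The product formula for $w_j$ therefore gives $\|\xi\|_2\le A:=e^{c_1\lambda^2}$.

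The base learner is the optimistic ridge algorithm of [1]. Write $z_u=z_u(b_u)$, and let

$$V_t=A^{-2}\mathrm{Id}+\sum z_uz_u^\top,\qquad\hat\xi_t=V_t^{-1}\sum z_uY_u(b_u),$$

with sums over the earlier rounds $u\in U$. It proposes a maximizer of $\langle z_t(a),\hat\xi_t\rangle+\omega\|z_t(a)\|_{V_t^{-1}}$, where $\omega$ is specified below.

We always have $\log\det(A^2V_t)\le\Lambda:=cd\lambda^3$. By Theorem 1 of [1], with probability at least $1-1/T$ the sum of the $z_u$ times the centred rewards has squared $V_t^{-1}$-norm at most $\Lambda+2\log T$ for all $t$. The corresponding sum with the approximation errors has $V_t^{-1}$-norm at most $\varepsilon\sqrt h$. The penalty contributes at most $1$. Hence, for $t\in I$,

$$\|\hat\xi_t-\xi\|_{V_t}\le\omega:=1+\sqrt{\Lambda+2\log T}+(1+\lambda)\sqrt d.$$

On this event $\Delta_t(b_t)\le2\varepsilon+2\omega\min(1,\|z_t\|_{V_t^{-1}})$. The elliptical potential lemma (Lemma 11 of [1]) gives $\sum_{t\in U\cap I}\min(1,\|z_t\|^2_{V_t^{-1}})\le2\Lambda$. The left side of (2.1) is thus at most

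$$2\varepsilon h+2\omega\sqrt{2n\Lambda}+2\le c\,d\lambda^3\sqrt n.$$

Theorem 2.1 now gives the regret bound. Each round needs only linear algebra in dimension $d(\lambda+1)$ and a pass over the actions, for at most $\lambda$ learners. □
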